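\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bk}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cpx}{\mathbb{C}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Cay}{\mathbb{O}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\sfGt}{\mathsf{G}_2}
\newcommand{\sfH}{\mathsf{H}}
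\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\title[Fake projective spaces with $\SO(4)$ symmetry]{Fake projective spaces and Brieskorn varieties \\ with $\SO(4)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~He and P.~Rajan proved that, for odd $k\geq 3$, the homotopy projective space $P^{13}_k$ obtained from Shimada's sphere $\Sigma^{15}_k$ has no metric of non-negative sectional curvature invariant under the cohomogeneity one action of $\SO(2)\times\sfGt$. We prove that invariance under the subgroup $\SO(4)\subset\sfGt$ is already impossible, and that the same holds for the homotopy projective spaces $P^{14}_k$ and $P^{15}_k$. We also prove that, for $n\geq 4$ and $d\geq 3$, the Brieskorn variety $M^{2n-1}_d$ has no $\SO(n)$-invariant metric of non-negative curvature. This removes the circle symmetry from the obstruction of Grove, Verdiani, Wilking and Ziller. In the other direction, we construct an $\SO(2)\times\sfGt$-invariant metric of non-negative curvature on $M^{13}_d$ for every even $d$, which settles the case left open by He and Rajan.
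\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hirsch and Milnor \cite{HM} discovered smooth free involutions on spheres whose orbit spaces have the homotopy type, but not the diffeomorphism type, of a real projective space. Such orbit spaces are called \emph{fake} projective spaces. Their examples come from $5$- and $6$-spheres inside Milnor's exotic $7$-spheres, and the construction has an octonionic version \cite{RW}. For $k$ odd, Shimada's homotopy sphere $\Sigma^{15}_k$ is an $\sph^7$-bundle over $\sph^8$, see \cite{Sh}. It contains standard spheres $\sph^{13}_k\subset\sph^{14}_k$ which are preserved by the fiberwise antipodal map $T$ and by the $\sfGt$-action of Davis \cite{Da}. Dividing by $T$ gives homotopy projective spaces
\[
P^{13}_k\subset P^{14}_k\subset P^{15}_k
\]
on which $\sfGt$ acts. Davis also found a commuting circle action on $\Sigma^{15}_k$, and the resulting action of $\SO(2)\times\sfGt$ on $P^{13}_k$ has cohomogeneity one. C.~He and P.~Rajan \cite{HR} showed that $P^{13}_k$ is fake for suitable $k$, for example $k=3$. They also showed that for odd $k\geq 3$ it has no $\SO(2)\times\sfGt$-invariant metric of non-negative curvature. Throughout, metrics are smooth and curvature means sectional curvature.

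Our first main result is that this obstruction requires neither the circle nor most of $\sfGt$, and that it extends to dimensions $14$ and $15$. Let $\SO(4)\subset\sfGt$ be the stabilizer of the quaternions inside the octonions.

\begin{thm}\label{thm:fake}
Let $k\geq 3$ be odd. None of $P^{13}_k$, $P^{14}_k$ and $P^{15}_k$ admits an $\SO(4)$-invariant metric of non-negative curvature. In particular, none of them admits a $\sfGt$-invariant one, and Shimada's sphere $\Sigma^{15}_k$ admits no metric of non-negative curvature invariant under the Davis action of $\SO(2)\times\sfGt$.
\end{thm}

\begin{rem}
(a) On $P^{13}_k$ the dimension of the symmetry group drops from $15$ in \cite{HR} to $6$, and the cohomogeneity rises from $1$ to $7$.

(b) It is essential to pass to the quotient. The double cover $\sph^{13}_k$ has a $\sfGt$-invariant metric of constant curvature, see Section \ref{sec:even}. For $k=3$ an explicit one was given by Dur\'an and P\"uttmann \cite{DP}.

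(c) Rajan and Wilhelm \cite{RW} constructed $\sfGt$-invariant metrics of almost non-negative curvature on $P^{14}_k$. By Theorem \ref{thm:fake}, the word ``almost'' cannot be removed while this symmetry is kept.
\end{rem}

The second result concerns the Brieskorn varieties
\[
M^{2n-1}_d=\set{(z_0,Z)\in\Cpx\oplus\Cpx^n : z_0^d+z_1^2+\cdots+z_n^2=0,\ \abs{z_0}^2+\abs{Z}^2=1},
\]
where $Z=(z_1,\ldots,z_n)$, and their quotients $N^{2n-1}_d$ by the free involution $I(z_0,Z)=(z_0,-Z)$. When $n$ and $d$ are odd, $M^{2n-1}_d$ is a homotopy sphere, and the Kervaire spheres arise in this way. The group $\SO(n)$ acts on $Z$ with cohomogeneity two, and a commuting circle lowers the cohomogeneity to one. Grove, Verdiani, Wilking and Ziller \cite[Theorem A]{GVWZ} ruled out $\SO(2)\times\SO(n)$-invariant metrics of non-negative curvature for $n\geq 4$ and $d\geq 3$. We obtain the same conclusion without the circle.

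\begin{thm}\label{thm:Brieskorn}
Let $n\geq 4$ and $d\geq 3$. There is no metric of non-negative curvature
\begin{enumerate}
\item on $M^{2n-1}_d$ that is invariant under $\SO(n)$;
\item on $N^{2n-1}_d$ that is invariant under $\SO(4)$ acting on $z_1,\ldots,z_4$;
\item on $N^{13}_d$ that is invariant under $\SO(4)\subset\sfGt\subset\SO(7)$;
\item on $M^{15}_d$ that is invariant under $\Spin(7)\subset\SO(8)$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) For \emph{positive} curvature, the $\SO(2)\times\SO(n)$-invariant case goes back to Back and Hsiang \cite{BH}. According to \cite{DP}, B.~Wilking proved in unpublished work that there is no $\SO(n)$-invariant metric of positive curvature when $n\geq 4$ and $d\geq 3$ is odd. We know of no earlier obstruction to non-negative curvature for the $\SO(n)$-action alone.

(b) Both bounds in part (1) are sharp. For $n=3$, invariant metrics of non-negative curvature exist for every $d$ by Grove and Ziller \cite{GZ}. For $d\leq 2$ they exist for every $n$.

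(c) Some symmetry assumption is needed. The manifolds $M^7_d$ have metrics of non-negative curvature invariant under a different action, see \cite{GZ} and the introduction of \cite{GVWZ}. A recent preprint of Chen, Deng, Ni and Zhang \cite{CDNZ} constructs a positively curved metric on the Kervaire sphere $M^9_3$.
\end{rem}

For even $d\geq 4$, He and Rajan left open whether $M^{13}_d$ has an $\SO(2)\times\sfGt$-invariant metric of non-negative curvature \cite[Remark 1.10]{HR}. The answer is the opposite of the one for odd $d$.

\begin{thm}\label{thm:even}
For every even $d\geq 2$, the $\SO(2)\times\sfGt$-manifold $M^{13}_d$ is equivariantly diffeomorphic to a homogeneous sphere bundle $\sfGt\times_{\SU(3)}\sph^7$ over $\sph^6$, and it admits an invariant metric of non-negative curvature.
\end{thm}

These theorems decide the existence question for each of the following actions.

\begin{cor}\label{cor:list}
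Let $d\geq 1$. An invariant metric of non-negative curvature exists
\begin{enumerate}
\item for $\SO(n)$ acting on $M^{2n-1}_d$, $n\geq 4$, if and only if $d\leq 2$;
\item for $\sfGt$ acting on $N^{13}_d$, if and only if $d\leq 2$;
\item for $\SO(2)\times\sfGt$ acting on $M^{13}_d$, if and only if $d=1$ or $d$ is even;
\item for $\sfGt$ acting on $M^{13}_d$, for every $d$.
\end{enumerate}
\end{cor}

All the obstructions above are deduced, by passing to fixed point sets, from one statement in dimension seven.

\begin{thm}\label{thm:seven}
If $M^7_d$ admits an $\SO(4)$-invariant metric of non-negative curvature, then $d\leq 2$.
\end{thm}

The proofs in \cite{GVWZ} and \cite{HR} first produce parallel Jacobi fields, and then play two curvature inequalities against each other near a singular orbit of codimension two. We follow this plan, and the planes spanned by commuting Killing fields in Lemma \ref{lem:Gauss} are the ones used in those papers. We also rely on the concave functions of Verdiani and Ziller \cite{VZ} and on the soul construction of Cheeger and Gromoll \cite{CG}. Without the circle, however, there is no singular orbit of codimension two, and the metric depends on two variables. We find a substitute for that orbit by minimizing a convex function on the orbit space, and we obtain rigidity there from a degree argument. The bound $d\leq 2$ then comes from the Gauss--Bonnet theorem. The curvature obstructions of \cite{GVWZ} and \cite{HR} are not used.

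Section \ref{sec:reduction} reduces Theorems \ref{thm:fake} and \ref{thm:Brieskorn} to Theorem \ref{thm:seven}, whose proof occupies Sections \ref{sec:metrics}--\ref{sec:proof}. Theorem \ref{thm:even} and Corollary \ref{cor:list} are proved in Section \ref{sec:even}.

\section{Preliminaries}

In this section we fix the actions and state the results that we quote.

\subsection{Shimada's spheres and the Davis action}
Let $\Cay=\Quat\oplus\Quat^\perp$ be the octonions, with automorphism group $\sfGt$. The stabilizer of $\Quat$ in $\sfGt$ acts faithfully on $\Quat^\perp\cong\Real^4$ as the full group $\SO(4)$. Its central element $\sigma$ acts as $\Id$ on $\Quat$ and as $-\Id$ on $\Quat^\perp$; see \cite[Chapter IV]{HL}.

For odd $k$, the manifold $\Sigma^{15}_k$ is the union of two copies of $\Cay\times\sph^7$, with coordinates $(u,v)$ and $(u',v')$, glued by
\[
u'=\frac{u}{\abs{u}^2},\qquad v'=\frac{u^{(1+k)/2}\,v\,u^{(1-k)/2}}{\abs{u}}\qquad (u\neq 0).
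\]
The group $\sfGt$ acts diagonally in each chart, and $T$ changes the sign of $v$ and $v'$. The Davis circle action commutes with $\sfGt$, and the element $-1\in\SO(2)$ acts as $T$. The sphere $\sph^{14}_k$ is defined by $\Re v=0$ in the first chart and $\Re(u'\bar v')=0$ in the second. The sphere $\sph^{13}_k\subset\sph^{14}_k$ is the zero set of the function
\begin{equation}\label{eqn:Morse}
\frac{\Re(uv)}{\sqrt{1+\abs{u}^2}}=\frac{\Re v'}{\sqrt{1+\abs{u'}^2}}.
\end{equation}
On $\sph^{14}_k$ this is a Morse function with exactly two critical points, namely $(u',v')=(0,\pm1)$; see \cite[Section 2.1]{HR}. We put $P^{13}_k=\sph^{13}_k/T$, $P^{14}_k=\sph^{14}_k/T$ and $P^{15}_k=\Sigma^{15}_k/T$.

\subsection{Brieskorn varieties}
We write $Z\cdot Z'$ for the complex bilinear extension of the inner product of $\Real^n$. As in \cite{GVWZ}, the group $\SO(2)\times\sfO(n)$ acts on $M^{2n-1}_d$ by
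\[
(e^{i\varphi},A)(z_0,Z)=(e^{2i\varphi}z_0,\ e^{id\varphi}AZ).
\]
(The formula in \cite{HR} has $e^{-id\varphi}$, which describes this action in the coordinates $(z_0,\bar Z)$.) For odd $d$, the element $-1\in\SO(2)$ acts as $I$. When $n=7$ we identify $\Real^7$ with $\Im\Cay$.

\begin{thm}[{\cite[Theorem 1.3]{HR}}]\label{thm:HR}
For odd $k\geq 1$ there is an $\SO(2)\times\sfGt$-equivariant diffeomorphism $\sph^{13}_k\to M^{13}_k$.
\end{thm}

We only need that this map is $\sfGt$-equivariant and carries $T$ to $I$.

\subsection{Convex sets}
We use the following case of \cite[Theorems 1.6 and 1.10]{CG}.

\begin{thm}[Cheeger--Gromoll]\label{thm:CG}
Let $\calC$ be a compact, connected, locally convex proper subset of a closed connected surface of non-negative curvature. If $\calC$ has empty interior, then it is a point, a geodesic arc or a simple closed geodesic. Otherwise $\dist(\cdot,\partial\calC)$ is concave along the geodesics contained in $\calC$.
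\end{thm}

\section{Reduction to the action of $\SO(4)$ on $M^7_d$}\label{sec:reduction}

In this section we assume Theorem \ref{thm:seven} and derive Theorems \ref{thm:fake} and \ref{thm:Brieskorn}. Recall that the fixed point set of a group of isometries is totally geodesic, so it inherits non-negative curvature.

\begin{lem}\label{lem:J}
Let $\SO(4)$ act orthogonally on $\Real^n=\Real^4\oplus V$, by the standard representation on the first summand, and let $J=\Id\oplus(-\Id)$. If $d\geq 3$, then no metric of non-negative curvature on $M^{2n-1}_d$ is invariant under both $\SO(4)$ and $J$.
\end{lem}
\begin{proof}
The fixed point set of $J$ is $M^7_d$ with its standard $\SO(4)$-action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Brieskorn}]
In (2) and (3), the metric lifts to a metric on $M^{2n-1}_d$ invariant under $\SO(4)$ and $I$. In (3) we take $\Real^4=\Quat^\perp$ and $V=\Im\Quat$. In both cases the element $-\Id\in\SO(4)$ acts trivially on $V$, so its composition with $I$ is $J$, and Lemma \ref{lem:J} applies.

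For (4), note that $\Spin(7)\subset\SO(\Cay)$ contains $\sfGt$ and $-\Id$. It therefore contains $\SO(4)$ and $J=-\sigma$, where now $V=\Quat$.

Part (1) for $n=4$ is Theorem \ref{thm:seven}. For $n\geq 6$, the fixed point set of $\SO(n-4)$ is $M^7_d$. For $n=5$, it suffices by Lemma \ref{lem:J} to show that an $\SO(5)$-invariant metric $g$ is $\sfO(5)$-invariant. Let $r=\diag(1,1,-1,-1,-1)$, and let $p=(z_0,Z)$ be a point at which $\Re Z$ and $\Im Z$ span $\Real^2\times\set{0}$. The isotropy group $\SO(3)$ splits $T_pM^9_d$ into a trivial summand and $\Real^3\otimes\Cpx$. These summands are $g$-orthogonal, and $r$ acts on them by $1$ and $-1$. Hence $r^*g=g$ at $p$. Both metrics are $\SO(5)$-invariant, and the union of the orbits of such points is dense. So $r^*g=g$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fake}]
An $\SO(4)$-invariant metric on one of the three quotients lifts to a metric on $\sph^{13}_k$, $\sph^{14}_k$ or $\Sigma^{15}_k$ invariant under $\SO(4)$ and $T$. The fixed point set of $T\sigma$ in $\Sigma^{15}_k$ is given by $u\in\Quat$, $v\in\Quat^\perp$ in the first chart, and by the same conditions on $(u',v')$ in the second. Since $\Quat\,\Quat^\perp\subset\Quat^\perp\subset\Im\Cay$, this set lies in $\sph^{13}_k$. It is therefore the fixed point set of $T\sigma$ in each of the three spheres. By Theorem \ref{thm:HR}, it is $\SO(4)$-equivariantly diffeomorphic to the fixed point set of $I\sigma$ in $M^{13}_k$, which is $M^7_k$. Theorem \ref{thm:seven} now excludes non-negative curvature. The last assertion follows because the Davis group contains $\SO(4)$ and $T$.
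\end{proof}

\section{The $\SO(4)$-invariant metrics on $M^7_d$}\label{sec:metrics}

In this section we attach to an invariant metric a family of Hermitian $2\times 2$ matrices over a disk. We then derive the inequalities which non-negative curvature imposes on this family, see Lemmas \ref{lem:concave} and \ref{lem:Gauss} and Corollary \ref{cor:parallel}.

From here to the end of Section \ref{sec:proof}, $g$ is an $\SO(4)$-invariant metric of non-negative curvature on $M=M^7_d$.

\subsection{The orbit space}
Let $\sfS$ and $\sfH$ be the circles of rotations of the $(e_1,e_2)$-plane and of the $(e_3,e_4)$-plane. The submanifold
\[
L=\set{(z_0,Z)\in M: z_3=z_4=0}
\]
is the fixed point set of $\sfH$, and also of $\rho=\diag(1,1,-1,-1)$. It is totally geodesic, and its normal bundle $\nu$ consists of the $(z_3,z_4)$-directions. In the coordinates $z_\pm=z_1\pm iz_2$, it is given by
\begin{equation}\label{eqn:L}
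z_+z_-=-z_0^d,\qquad \abs{z_+}^2+\abs{z_-}^2=2\left(1-\abs{z_0}^2\right).
\end{equation}
The rotation $R_\varphi\in\sfS$ multiplies $z_\pm$ by $e^{\pm i\varphi}$, so $\sfS$ acts freely on $L$. Let $\pi:L\to\calB=L/\sfS$ be the resulting Riemannian submersion. By O'Neill's formula, the closed surface $\calB$ has non-negative curvature. Set
\[
D=\pi\left(\set{\abs{z_+}\leq\abs{z_-}}\right),\qquad D^\circ=D\setminus\partial D,\qquad L^\circ=\pi^{-1}(D^\circ),
\]
and write $\xi_\psi=\cos\psi\, e_1+\sin\psi\, e_2$.

\begin{lem}\label{lem:disk}
\begin{enumerate}
\item The function $z_0$ maps $D$ homeomorphically onto a closed round disk centered at $0\in\Cpx$. Over $D$ we have $z_-\neq 0$, and the condition $z_->0$ defines a smooth section $s:D\to L$.
\item The curve $\partial D$ is a closed geodesic. A minimal geodesic of $\calB$ from a point of $D^\circ$ to a point of $D$ lies in $D^\circ$, except possibly for its end point.
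\item Over $D^\circ$, the vectors $\Re Z$ and $\Im Z$ are linearly independent. Over $\partial D$ we have $Z=\lambda\xi_\psi$ with $\lambda\in\Cpx\setminus\set{0}$ and
\begin{equation}\label{eqn:psi}
e^{2i\psi}=z_+/z_-=-z_0^d/z_-^2.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The equations (\ref{eqn:L}) can be solved exactly when $\abs{z_0}^d+\abs{z_0}^2\leq 1$, and then they have a unique solution with $\abs{z_+}\leq z_-$. This gives (1).

The element $\diag(1,-1,1,-1)$ interchanges $z_+$ and $z_-$. It induces an isometric reflection of $\calB$ with fixed point set $\partial D$, so $\partial D$ is a geodesic. A geodesic starting in $D^\circ$ meets $\partial D$ transversally. If a minimal geodesic as in (2) met $\partial D$ before its end point, then folding it into $D$ would give a broken curve of the same length with the same end points. This is impossible.

Finally, $\Re Z$ and $\Im Z$ are dependent exactly when $Z=\lambda\xi_\psi$ for some $\lambda$ and $\psi$. This means $z_\pm=\lambda e^{\pm i\psi}$, which can be solved exactly when $\abs{z_+}=\abs{z_-}$.
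\end{proof}

We orient $D$ by means of $z_0$.

\subsection{The matrices $P$ and $\Phi$}
For $X\in\so(4)$, let $X^*$ be the corresponding Killing field. Let $W\subset\so(4)$ be the space of elements
\[
X=\xi\wedge e_3+\xi'\wedge e_4,\qquad \xi,\xi'\in\Real^2=\mathrm{span}\set{e_1,e_2}.
\]
Along $L$ we have
\begin{equation}\label{eqn:Killing}
X^*=(\xi\cdot Z)e_3+(\xi'\cdot Z)e_4\in\nu.
\end{equation}
We identify $X$ with $\xi+i\xi'\in\Cpx^2$ and write $\bk{\cdot,\cdot}$ for the standard Hermitian product. Then $\sfH$ acts on $W$ by unit scalars. We always use the unitary basis
\[
\epsilon_\pm=(e_1\mp ie_2)/\sqrt2,
\]
in which $R_\varphi$ acts as $\diag(e^{i\varphi},e^{-i\varphi})$. The lines $\Cpx\epsilon_+$ and $\Cpx\epsilon_-$ lie in different ideals of $\so(4)$, so they commute. We have $\xi_\psi=(e^{i\psi}\epsilon_++e^{-i\psi}\epsilon_-)/\sqrt2$, and the orthogonal projection onto $\Cpx\xi_\psi$ is
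\[
\Pi_\psi=\frac12\begin{pmatrix}1&e^{2i\psi}\\ e^{-2i\psi}&1\end{pmatrix}.
\]

Since $\sfH$ fixes $L$ pointwise, there is a smooth family $P$ of Hermitian matrices on $L$ such that
\[
g(X^*,Y^*)=\Re\bk{PX,Y}\qquad (X,Y\in W).
\]
By (\ref{eqn:Killing}) and Lemma \ref{lem:disk}(3), the map $X\mapsto X^*$ is an isomorphism from $W$ to $\nu$ at each point of $L^\circ$. So $P$ has an inverse $\Phi$ on $L^\circ$. We write
\[
P=\begin{pmatrix}h_+&q\\ \bar q&h_-\end{pmatrix},\qquad
\Phi=P^{-1}=\begin{pmatrix}a+b&\chi\\ \bar\chi&a-b\end{pmatrix}.
\]
Invariance gives $P(R_\varphi p)=R_\varphi P(p)R_\varphi^{-1}$. Hence $h_\pm$, $a$, $b$ and $\abs{\chi}$ descend to the base, while $R_\varphi$ multiplies $q$ and $\chi$ by $e^{2i\varphi}$. Note that
\begin{equation}\label{eqn:realvalues}
\bk{\Phi\xi_\psi,\xi_\psi}=a+\Re\left(\chi e^{-2i\psi}\right).
\end{equation}

At a point $(z_0,\lambda\xi_\psi)$ over $\partial D$, the kernel of $P$ is $\Cpx\xi_{\psi+\pi/2}$. Therefore
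\begin{equation}\label{eqn:Pboundary}
P=f^2\,\Pi_\psi,
\end{equation}
where $f=\abs{\xi_\psi^*}$ is a smooth positive function on $\partial D$. In particular $a=\tr P/(2\det P)$ tends to $\infty$ at $\partial D$. We rescale $g$ so that
\[
\min_{\partial D}f=1.
\]
By (\ref{eqn:psi}) and (\ref{eqn:Pboundary}), on $\partial D$ the function $q\circ s$ is a negative multiple of $z_0^d$. Thus
\begin{equation}\label{eqn:winding}
q\circ s\ \text{ has winding number } d \text{ along }\partial D.
\end{equation}

\begin{rem}
For a metric invariant under $\sfO(4)$ the function $b$ vanishes, and $P$ is real symmetric in the basis $e_1,e_2$. We cannot assume this, since the applications in Section \ref{sec:reduction} only provide $\SO(4)$-invariance.
\end{rem}

\subsection{Curvature inequalities}
By a \emph{horizontal geodesic} we mean a horizontal lift to $L$ of a geodesic of $\calB$. It is a geodesic of $M$. It is orthogonal to the $\SO(4)$-orbits, because $\so(4)$ is spanned by $W$ and the Lie algebras of $\sfS$ and $\sfH$. Along such a geodesic $c$, the fields $X^*$ with $X\in W$ are Jacobi fields, and
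\begin{equation}\label{eqn:selfadjoint}
g(\nabla_{c'}X^*,Y^*)-g(X^*,\nabla_{c'}Y^*)=g([X^*,Y^*],c')=0.
\end{equation}
The next lemma is a case of \cite[Theorem A]{VZ}. We include the short computation.

\begin{lem}[Verdiani--Ziller]\label{lem:concave}
Let $c$ be a horizontal geodesic in $L^\circ$, let $0\neq X\in W$, and put $U(t)=\bk{\Phi(c(t))X,X}$. Then $U$ is convex and $U^{-1/2}$ is concave. If $U$ is constant, then so is the vector $\Phi(c(t))X$.
\end{lem}
\begin{proof}
The bundle $\nu$ is parallel along $c$ and is preserved by $R=R(\cdot,c')c'\geq 0$. Define $A(t):W\to\nu_{c(t)}$ by $A(t)Y=Y^*(c(t))$, so that $A''+RA=0$ and $P=A^TA$. By (\ref{eqn:selfadjoint}), $B=A'A^{-1}$ is symmetric, and $B'+B^2+R=0$. The field $y=(A^T)^{-1}X$ satisfies $y'=-By$ and $U=\abs{y}^2$. Hence
\[
U'=-2g(By,y),\qquad U''=6\abs{By}^2+2g(Ry,y).
\]
It follows that $U''\geq0$ and $2UU''\geq 3(U')^2$. The second inequality is the concavity of $U^{-1/2}$. If $U$ is constant, then $By=0$, and so $(\Phi X)'=(A^{-1}y)'=-2A^{-1}By=0$.
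\end{proof}

We now examine the end of a horizontal geodesic at the boundary.

\begin{lem}\label{lem:boundary}
Let $c:[0,\ell]\to L$ be a horizontal geodesic with $c([0,\ell))\subset L^\circ$, ending at a point $p=(z_0,\lambda\xi_\psi)$ over $\partial D$. Then
\[
U(t)=\bk{\Phi(c(t))\xi_\psi,\xi_\psi}
\]
extends smoothly to $[0,\ell]$, with $U(\ell)=f(\pi(p))^{-2}\leq1$. If $f(\pi(p))=1$, then $U'(\ell)=0$.
\end{lem}
\begin{proof}
Let $F$, $E_1$ and $E_2$ be the Killing fields of $\xi_\psi$, $\xi_{\psi+\pi/2}$ and $i\xi_{\psi+\pi/2}$. Inverting $P$ in the unitary basis $\xi_\psi,\xi_{\psi+\pi/2}$ gives
\[
\frac1U=\abs{F}^2-\frac{g(F,E_1)^2+g(F,E_2)^2}{\abs{E_1}^2}.
\]
Each $E_j$ is a non-zero Jacobi field along $c$ that vanishes at $t=\ell$. So $\abs{E_1}^2$ is $(\ell-t)^2$ times a smooth positive function. By (\ref{eqn:selfadjoint}), at $t=\ell$ we have
\[
g(F,E_j)'=g(F,E_j')=g(F',E_j)=0.
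\]
Therefore $1/U$ is smooth on $[0,\ell]$ and equals $\abs{F}^2+O((\ell-t)^2)$. This proves the first assertion.

For the second, we show that $p$ is a critical point of the function $\abs{F}^2$ on $M$. Let $\sfK\cong\SO(3)$ be the stabilizer of $\xi_\psi$, acting on the orthogonal complement $\Real^3$ of $\xi_\psi$ in $\Real^4$. As a $\sfK$-module,
\[
T_pM=T_pM^{\sfK}\oplus\Real^3\oplus\Real^3.
\]
The fixed point set $M^{\sfK}$ lies in $L$ over $\partial D$, and $\abs{F}=f\circ\pi$ on it. Since $f$ is minimal at $\pi(p)$, the differential of $\abs{F}^2$ vanishes on $T_pM^{\sfK}$. Next, the bilinear forms
\[
(y,y')\mapsto g\left((\xi_\psi\wedge y)^*,(\xi_\psi\wedge y')^*\right),\qquad y,y'\in\Real^3,
\]
define a $\sfK$-equivariant map $M\to\mathrm{Sym}^2\Real^3=\Real\oplus\Real^5$. By Schur's lemma, its differential at $p$ vanishes on $\Real^3\oplus\Real^3$. As $\abs{F}^2$ is the value of this form on $(e_3,e_3)$, the proof is complete.
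\end{proof}

\begin{cor}\label{cor:parallel}
Let $c$, $p$, $\psi$ and $U$ be as in Lemma \ref{lem:boundary}.
\begin{enumerate}
\item If $f(\pi(p))=1$, then $U(0)\geq 1$.
\item If $U(0)\geq1$ and $U'(0)\geq0$, then
\[
\Phi(c(t))=\Phi(c(0))+w(t)\,\Pi_{\psi+\pi/2}\qquad(0\leq t<\ell),
\]
where $w$ is a smooth convex function with $w(0)=0$ and $w(t)\to\infty$ as $t\to\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), $U$ is convex with $U(\ell)=1$ and $U'(\ell)=0$. In (2), $U$ is non-decreasing and $U(0)\geq1\geq U(\ell)$, so $U$ is constant. By Lemma \ref{lem:concave}, the Hermitian matrix $\Phi(c(t))-\Phi(c(0))$ annihilates $\xi_\psi$. It is therefore a real multiple $w(t)$ of $\Pi_{\psi+\pi/2}$. Taking traces shows that $w$ differs by a constant from $\tr\Phi(c(t))$, which is convex and tends to $\infty$.
\end{proof}

The last inequality comes from commuting Killing fields, as in \cite[Section 2]{GVWZ}.

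\begin{lem}\label{lem:Gauss}
On $L^\circ$ we have, for every constant $\tau\in\Real$,
\[
g(\nabla h_+,\nabla h_-)\leq\abs{\nabla\Re(e^{i\tau}q)}^2,
\]
where the gradients are taken in $L$.
\end{lem}
\begin{proof}
Let $X$ and $Y$ be the Killing fields of $\epsilon_+$ and $e^{i\tau}\epsilon_-$. They commute, and they are independent at each point of $L^\circ$. Hence they are tangent to a flat surface through that point, along which $\abs{X}^2$, $\abs{Y}^2$ and $g(X,Y)$ are constant. The Killing equation gives
\[
\nabla_XX=-\tfrac12\nabla\abs{X}^2,\qquad \nabla_YY=-\tfrac12\nabla\abs{Y}^2,\qquad \nabla_XY=-\tfrac12\nabla g(X,Y),
\]
and these vectors are normal to the surface. By the Gauss equation,
\[
0\leq 4R(X,Y,Y,X)=\abs{\nabla g(X,Y)}^2-g\left(\nabla\abs{X}^2,\nabla\abs{Y}^2\right).
\]
The three functions are invariant under $\rho$, because $\rho$ acts on $W$ as $-\Id$. So along $L$ their gradients are tangent to $L$. Their restrictions to $L$ are $h_+$, $h_-$ and $\Re(e^{i\tau}q)$.
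\end{proof}

\section{Rigidity in non-negative curvature}\label{sec:rigidity}

In this section we assume $d\geq3$ and prove that $\Phi$ differs from a constant matrix by a matrix of rank at most one, see Proposition \ref{prop:rigidity}.

Let $x\in D^\circ$ and fix $p\in\pi^{-1}(x)$. For a unit vector $v\in T_xD$, let $\gamma_v$ be the geodesic with initial velocity $v$, and let $c_v$ be its horizontal lift starting at $p$. We call $v$ \emph{trapped} if $\gamma_v(t)\in D^\circ$ for all $t\geq0$. If $v$ is not trapped, then $\gamma_v$ first meets $\partial D$ at some time $\ell(v)$. We define $\psi(v)$ modulo $\pi$ by
\[
c_v(\ell(v))=(z_0,\lambda\xi_{\psi(v)}).
\]

\begin{lem}\label{lem:degree}
If no direction at $x$ is trapped, then $v\mapsto e^{2i\psi(v)}$ is a continuous map of degree $d$ on the unit circle of $T_xD$.
\end{lem}
\begin{proof}
The geodesics $\gamma_v$ meet $\partial D$ transversally, so $\ell$ and $\psi$ are continuous. Let $y(v)=\gamma_v(\ell(v))$. In the unit tangent bundle of $D$, the loop $v\mapsto\gamma_v'(\ell(v))$ is homotopic to the fiber over $x$. Since it consists of outward pointing vectors, it is also homotopic to the loop of outer normals at the points $y(v)$. In a trivialization of $TD$, the outer normal turns once along $\partial D$. Hence $y$ has degree one, and $z_0$ has winding number one along $v\mapsto c_v(\ell(v))$. This last loop contracts to $p$ inside $\pi^{-1}(D)$, where $z_-\neq0$, so $z_-$ has winding number zero along it. Now apply (\ref{eqn:psi}).
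\end{proof}

If $v$ is trapped, then each function $U^{-1/2}$ of Lemma \ref{lem:concave} is positive and concave on $[0,\infty)$, hence non-decreasing. Thus
\begin{equation}\label{eqn:trapped}
\text{the Hermitian form }\Phi(c_v(t))\text{ is non-increasing in } t \text{ if } v \text{ is trapped.}
\end{equation}

Consider the continuous function
\[
\Lambda=a+\abs{\chi}=\max_\psi\bk{\Phi\xi_\psi,\xi_\psi}
\]
on $D^\circ$. By Lemma \ref{lem:concave} it is convex along geodesics, and it tends to $\infty$ at $\partial D$. Let $\Lambda_0$ be its minimum, and let $\calC\subset D^\circ$ be the compact set where the minimum is attained. By Lemma \ref{lem:disk}(2), every point of $D^\circ$ is joined, within $D^\circ$, by a geodesic to a point of $\partial D$ where $f=1$. So Corollary \ref{cor:parallel}(1) gives
\begin{equation}\label{eqn:Lambda0}
\Lambda_0\geq1.
\end{equation}

\begin{lem}\label{lem:soul}
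There is a point $x_0\in\calC$ at which no direction is trapped.
\end{lem}
\begin{proof}
The set $\calC$ contains every geodesic segment of $D^\circ$ whose end points lie in $\calC$. By Lemma \ref{lem:disk}(2), it is connected and locally convex. If $\calC$ has empty interior, put $\calC'=\calC$. Otherwise let $\calC'$ be the subset of $\calC$ where $\dist(\cdot,\partial\calC)$ is maximal. By Theorem \ref{thm:CG}, the set $\calC'$ is again connected and locally convex. It has empty interior, so it is a point, a geodesic arc or a simple closed geodesic.

The last case cannot occur. Indeed, $\calC'$ would bound a disk $\Delta\subset D^\circ$, and a continuous convex function on $\Delta$ attains its maximum on $\partial\Delta$. Applied to $\Lambda$, this gives $\Delta\subset\calC$. Applied then to $-\dist(\cdot,\partial\calC)$, it gives $\Delta\subset\calC'$, a contradiction.

Take any $x_0\in\calC'$, and suppose that a direction $v$ at $x_0$ is trapped. By (\ref{eqn:trapped}), the ray $\gamma_v$ stays in $\calC$. A non-negative concave function on $[0,\infty)$ is non-decreasing, so the ray even stays in $\calC'$. But a point or a compact arc contains no geodesic ray.
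\end{proof}

Now let $x\in\calC$ be a point over which $\chi$ vanishes, and fix $p\in\pi^{-1}(x)$. For $v\in T_xD$, let $\dot a(v)$, $\dot b(v)$ and $\dot\chi(v)$ be the derivatives at $p$ along the horizontal lift of $v$. The one-sided derivative of $\Lambda$ in the direction $v$ is $\dot a(v)+\abs{\dot\chi(v)}$, and it is non-negative. Using also $-v$, we obtain
\begin{equation}\label{eqn:firstorder}
\abs{\dot a(v)}\leq\abs{\dot\chi(v)}\qquad\text{for all } v\in T_xD.
\end{equation}
Consequently
\[
\calN_x=\set{v\in T_xD:\ \dot b(v)=0,\ \abs{\dot a(v)}=\abs{\dot\chi(v)}}
\]
is the null space of the positive semi-definite quadratic form $\abs{\dot\chi}^2-\dot a^2+\dot b^2$. In particular it is a linear subspace.

\begin{lem}\label{lem:null}
Let $x\in\calC$ be a point over which $\chi$ vanishes.
\begin{enumerate}
\item Every trapped direction at $x$ lies in $\calN_x$.
\item If $\calN_x=T_xD$, then $\dot a=\dot b=\dot\chi=0$.
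\item If no direction at $x$ is trapped, then $\calN_x=T_xD$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $v$ is trapped, then by (\ref{eqn:trapped}) the derivative of $\Phi$ along $v$ is negative semi-definite. Its determinant $\dot a(v)^2-\dot b(v)^2-\abs{\dot\chi(v)}^2$ is therefore non-negative. By (\ref{eqn:firstorder}), $v\in\calN_x$.

(2) Here $\dot b=0$, and $\dot\chi$ vanishes on the kernel of $\dot a$. So the real linear map $\dot\chi:T_xD\to\Cpx$ has rank at most one, and $\Re(e^{i\tau}\dot\chi)=0$ for some $\tau$. The matrix $P(p)$ is diagonal, so the identity $\dot P=-P\dot\Phi P$ gives
\[
\dot h_\pm=-h_\pm^2\,\dot a,\qquad \dot q=-h_+h_-\,\dot\chi.
\]
The derivatives of $h_\pm$ and $q$ along the $\sfS$-orbit of $p$ are zero, since $q(p)=0$. Lemma \ref{lem:Gauss} now reads $h_+^2h_-^2\abs{\nabla a}^2\leq0$. Hence $\dot a=0$, and then $\dot\chi=0$.

(3) For a unit vector $v$, put
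\[
\eta(v)=\dot\chi(v)e^{-2i\psi(v)}.
\]
By (\ref{eqn:realvalues}) and (\ref{eqn:Lambda0}), the function $U$ of Lemma \ref{lem:boundary} along $c_v$ satisfies
\[
U(0)=\Lambda_0\geq1,\qquad U'(0)=\dot a(v)+\Re\,\eta(v).
\]
Suppose that $\eta(v)$ is real and non-negative. Then $U'(0)\geq0$ by (\ref{eqn:firstorder}). By Corollary \ref{cor:parallel}(2), the derivative of $\Phi$ along $v$ is a real multiple of $\Pi_{\psi(v)+\pi/2}$, which means that $\dot b(v)=0$ and $\eta(v)=-\dot a(v)$. We have shown that
\begin{equation}\label{eqn:star}
\eta(v)\in[0,\infty)\quad\Longrightarrow\quad v\in\calN_x\ \text{ and }\ \dot a(v)=-\eta(v).
\end{equation}
Assume that $\dim\calN_x\leq1$. We reach a contradiction for each possible rank of $\dot\chi$.

If $\dot\chi=0$, then (\ref{eqn:star}) puts every unit vector in $\calN_x$, which is impossible.

Suppose that $\dot\chi$ has rank one, say $\dot\chi=e^{i\tau}\mu$ with $\mu$ a non-zero real linear form. By (\ref{eqn:star}) we have $\ker\mu\subset\calN_x$, so $\calN_x=\ker\mu$. By (\ref{eqn:star}) again, $e^{2i\psi(v)}$ omits the value $e^{i\tau}$ on the open half circle where $\mu>0$, and omits $-e^{i\tau}$ where $\mu<0$. So $2\psi$ changes by at most $2\pi$ in absolute value along each half circle. Lemma \ref{lem:degree} gives $d\leq2$.

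Suppose that $\dot\chi$ has rank two. Then $\eta$ is a loop in $\Cpx\setminus\set{0}$ with winding number $\pm1-d$. By (\ref{eqn:star}), $\eta(v)$ is real and positive only if $v\in\calN_x$ and $\dot a(v)<0$. At most one unit vector has these two properties. A loop that meets the positive real axis for at most one parameter value has winding number $-1$, $0$ or $1$. Again $d\leq2$.
\end{proof}

\begin{prop}\label{prop:rigidity}
Let $d\geq3$. There are constants $\alpha_\pm>0$ and a smooth convex function $w$ on $D^\circ$, with minimum $0$ and tending to $\infty$ at $\partial D$, such that at each point of $L^\circ$
\[
\Phi=\diag(\alpha_+,\alpha_-)+w\,\Pi_\psi
\]
for some $\psi$ depending on the point.
\end{prop}
\begin{proof}
Let $x_0$ be as in Lemma \ref{lem:soul}, and let $p_0\in\pi^{-1}(x_0)$. We first show that $\chi(p_0)=0$.

Suppose instead that $\chi(p_0)=re^{2i\psi_0}$ with $r>0$. Then $\Lambda$ is smooth near $x_0$ and has a critical point there. By Lemma \ref{lem:degree}, there is a direction $v$ with $e^{2i\psi(v)}=e^{2i\psi_0}$. The corresponding function $U$ along $c_v$ satisfies $U\leq\Lambda\circ\gamma_v$ on both sides of $t=0$, with equality at $t=0$. Hence $U(0)=\Lambda_0\geq1$ and $U'(0)=0$. By Corollary \ref{cor:parallel}(2), along $c_v$ we have
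\[
a=a(x_0)+\tfrac12w(t),\qquad b=b(x_0),\qquad \chi=\left(r-\tfrac12w(t)\right)e^{2i\psi_0}.
\]
Since $w$ is convex, vanishes at $0$ and tends to $\infty$, there is $t_1\in(0,\ell(v))$ with $w(t_1)=2r$ and $w'(t_1)>0$. Over $x_1=\gamma_v(t_1)$ we have $\chi=0$ and $\Lambda=a(x_0)+r=\Lambda_0$, so Lemma \ref{lem:null} applies at $x_1$. The vector $v_1=\gamma_v'(t_1)$ lies in $\calN_{x_1}$, and $\dot a(v_1)\neq0$. By Lemma \ref{lem:null}(2), it follows that $\calN_{x_1}=\Real v_1$. Neither $v_1$ nor $-v_1$ is trapped, because $\pm v$ are not trapped at $x_0$. By Lemma \ref{lem:null}(1), no direction at $x_1$ is trapped. This contradicts Lemma \ref{lem:null}(3).

Thus $\Phi(p_0)=\diag(\alpha_+,\alpha_-)$ for some $\alpha_\pm>0$. By parts (3) and (2) of Lemma \ref{lem:null}, all horizontal derivatives of $\Phi$ vanish at $p_0$. So for every direction $v$ at $x_0$ we have $U(0)=\Lambda_0\geq 1$ and $U'(0)=0$, and Corollary \ref{cor:parallel}(2) gives
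\[
\Phi(c_v(t))=\Phi(p_0)+w(t)\,\Pi_{\psi(v)+\pi/2}.
\]
Here $w$ is convex with $w(0)=w'(0)=0$, so $w\geq0$. By Lemma \ref{lem:disk}(2), every point of $L^\circ$ has the form $R_\varphi c_v(t)$ with $0\leq t<\ell(v)$. The matrix $R_\varphi$ commutes with $\Phi(p_0)$ and conjugates $\Pi_\psi$ to $\Pi_{\psi+\varphi}$. This gives the asserted form of $\Phi$, with $w=\tr\Phi-\alpha_+-\alpha_-$. This function is smooth and convex on $D^\circ$ and tends to $\infty$ at $\partial D$.
\end{proof}

\section{Proof of Theorem \ref{thm:seven}}\label{sec:proof}

In this section we assume $d\geq3$ and obtain a contradiction from the level curves of the function $w$ of Proposition \ref{prop:rigidity}.

Let $\Omega=\set{w>0}\subset D^\circ$. Over $\Omega$ we have
\[
\Phi=\diag(\alpha_+,\alpha_-)+\frac w2\begin{pmatrix}1&e^{i\vartheta}\\ e^{-i\vartheta}&1\end{pmatrix},
\]
where $\vartheta=\arg\chi$ is a smooth function on $\pi^{-1}(\Omega)$ with values in $\Real/2\pi\mathbb Z$. It satisfies $\vartheta\circ R_\varphi=\vartheta+2\varphi$. If $\omega$ is the connection form of the circle bundle $\pi$, then
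\begin{equation}\label{eqn:theta}
\dd\vartheta=\pi^*\theta+2\omega
\end{equation}
for a smooth $1$-form $\theta$ on $\Omega$. Put
\[
c_1=\frac{\alpha_++\alpha_-}{2\alpha_+\alpha_-},\qquad c_2=2\max_L\abs{\omega}.
\]

\begin{lem}\label{lem:three}
The following hold on $\Omega$.
\begin{enumerate}
\item $\Hess w(e,e)\geq\frac12w\,\theta(e)^2$ for every tangent vector $e$.
\item $\theta(\nabla w)=0$.
\item $\abs{\nabla w}\leq w(1+c_1w)(\abs{\theta}+c_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a horizontal geodesic whose projection has initial velocity $e$, and choose the constant $\psi$ so that $\vartheta=2\psi$ at its initial point. By Lemma \ref{lem:concave}, the function
\[
\bk{\Phi\xi_\psi,\xi_\psi}=\frac{\alpha_++\alpha_-}{2}+\frac w2\left(1+\cos(\vartheta-2\psi)\right)
\]
is convex along this geodesic. Its second derivative at the initial point is $\Hess w(e,e)-\frac12w\,\theta(e)^2$. This proves (1).

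We have $\det\Phi=\alpha_+\alpha_-(1+c_1w)$. Setting $\delta=w/(2\det\Phi)$ and inverting $\Phi$, we find
\[
h_+=\frac1{\alpha_+}-\frac{\alpha_-}{\alpha_+}\,\delta,\qquad
h_-=\frac1{\alpha_-}-\frac{\alpha_+}{\alpha_-}\,\delta,\qquad
q=-\delta e^{i\vartheta}.
\]
At a given point, apply Lemma \ref{lem:Gauss} with $\tau$ chosen so that $\tau+\vartheta=t$ there. The result is
\[
\abs{\nabla\delta}^2\leq\abs{\cos t\,\nabla\delta-\delta\sin t\,\nabla\vartheta}^2\qquad\text{for all } t\in\Real.
\]
Equality holds at $t=0$, so the $t$-derivative of the right hand side vanishes there. This gives $g(\nabla\delta,\nabla\vartheta)=0$. Taking $t=\pi/2$ and using (\ref{eqn:theta}) gives $\abs{\nabla\delta}\leq\delta(\abs{\theta}+c_2)$. Since $\nabla\delta$ is horizontal and
\[
\frac{\nabla\delta}{\delta}=\frac{\nabla w}{w(1+c_1w)},
\]
we obtain (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
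Any two points of $D^\circ$ are joined by a geodesic in $D^\circ$, and $w$ is convex with minimum $0$. So $w$ has no critical point in $\Omega$. For $0<\eps\leq1$, the set $D_\eps=\set{w\leq\eps}$ is therefore a compact connected surface with smooth non-empty boundary $\Gamma_\eps$. Let $l_\eps$ be the length of $\Gamma_\eps$. Integrals of functions over $\Gamma_\eps$ are taken with respect to arc length.

We first bound the integral of $\abs{\theta}$ from above. Let $e$ be the unit tangent of $\Gamma_\eps$. By Lemma \ref{lem:three}(2), $\abs{\theta(e)}=\abs{\theta}$. By parts (1) and (3) of that lemma, the geodesic curvature of $\Gamma_\eps$ satisfies
\[
\kappa=\frac{\Hess w(e,e)}{\abs{\nabla w}}\geq\frac{\abs{\theta}^2}{2(1+c_1\eps)(\abs{\theta}+c_2)}\geq\frac{\abs{\theta}-c_2}{2(1+c_1\eps)}.
\]
The surface $D_\eps$ has non-negative curvature and Euler characteristic at most one. So $\int_{\Gamma_\eps}\kappa\leq2\pi$ by the Gauss--Bonnet theorem, and
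\begin{equation}\label{eqn:upper}
\int_{\Gamma_\eps}\abs{\theta}\leq4\pi(1+c_1\eps)+c_2l_\eps.
\end{equation}

Next we bound the same integral from below. The function $q\circ s$ has no zero on $\Omega\cup\partial D$. By (\ref{eqn:winding}), it has winding number $d$ along $\Gamma_\eps$. Since $\arg q=\vartheta+\pi$, equation (\ref{eqn:theta}) gives
\begin{equation}\label{eqn:lower}
2\pi d=\int_{\Gamma_\eps}(\theta+2s^*\omega)\leq\int_{\Gamma_\eps}\abs{\theta}+c_3l_\eps,
\end{equation}
where $c_3=2\max_D\abs{s^*\omega}$.

It remains to find short level curves. Put
\[
m_\eps=\eps\int_{\Gamma_\eps}\abs{\nabla w}^{-1}.
\]
By the coarea formula, $\int_0^1m_\eps\,\eps^{-1}\,\dd\eps$ is at most the area of $D$. Hence there is a sequence $\eps_j\to0$ with $m_{\eps_j}\to0$. By Lemma \ref{lem:three}(3) and (\ref{eqn:upper}), there is a constant $c_4$, independent of $\eps\leq1$, such that
\[
\int_{\Gamma_\eps}\abs{\nabla w}\leq c_4\,\eps\,(1+l_\eps).
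\]
The Cauchy--Schwarz inequality now gives $l_\eps^2\leq c_4(1+l_\eps)m_\eps$, so $l_{\eps_j}\to0$. Combining (\ref{eqn:upper}) and (\ref{eqn:lower}) along this sequence yields $2\pi d\leq4\pi$. This contradicts $d\geq3$.
\end{proof}

\section{Invariant metrics on $M^{13}_d$ for even $d$}\label{sec:even}

In this section we prove Theorem \ref{thm:even} by means of an explicit diffeomorphism, and then deduce Corollary \ref{cor:list}.

Let $\sph^6$ be the sphere of unit imaginary octonions. For $x\in\sph^6$, left multiplication by $x$ is an orthogonal complex structure on $T_x\sph^6=\set{1,x}^\perp$. The group $\sfGt$ acts transitively on $\sph^6$ with isotropy group $\SU(3)$. Below, $i$ denotes the complex unit of $\Cay\otimes\Cpx$, which commutes with $\Cay$.

\begin{proof}[Proof of Theorem \ref{thm:even}]
Write $d=2m$ and consider
\[
Y=\set{(x,z_0,v):\ x\in\sph^6,\ z_0\in\Cpx,\ v\in T_x\sph^6,\ \abs{z_0}^2+\abs{z_0}^{2m}+2\abs{v}^2=1}.
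\]
Define
\[
\Psi(x,z_0,v)=\left(z_0,\ iz_0^m\,x+v+i\,xv\right).
\]
The vectors $x$, $v$ and $xv$ are imaginary and mutually orthogonal, and $\abs{xv}=\abs{v}$. So the second component $Z$ of $\Psi$ satisfies $Z\cdot Z=-z_0^d$ and $\abs{Z}^2=\abs{z_0}^{2m}+2\abs{v}^2$. Thus $\Psi$ is a smooth map from $Y$ to $M^{13}_d$.

To invert it, take $(z_0,Z)\in M^{13}_d$ and write
\[
z_0^m+Z=y+iy',\qquad y,y'\in\Cay.
\]
The equation $z_0^{2m}+Z\cdot Z=0$ says that $y$ and $y'$ are orthogonal and have the same length, which is not zero. Hence $x=y'y^{-1}$ lies in $\sph^6$, and $xy=y'$. Decompose $y=y_0+y_1x+v$ with $y_0,y_1\in\Real$ and $v\in T_x\sph^6$. Then $y'=-y_1+y_0x+xv$, and therefore
\[
z_0^m=y_0-iy_1,\qquad Z=iz_0^m\,x+v+i\,xv.
\]
Conversely, if $(z_0,Z)=\Psi(x,z_0,v)$, then $y=\Re(z_0^m)-\Im(z_0^m)\,x+v$ and $y'=xy$, so this procedure returns $x$ and $v$. It depends smoothly on $(z_0,Z)$, and hence $\Psi$ is a diffeomorphism.

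The map $\Psi$ commutes with $\sfGt$. It also commutes with $\SO(2)$, if we let $e^{i\varphi}$ act on $Y$ by
\begin{equation}\label{eqn:circle}
(x,z_0,v)\mapsto\left(x,\ e^{2i\varphi}z_0,\ \cos(d\varphi)\,v-\sin(d\varphi)\,xv\right).
\end{equation}
Indeed, this substitution multiplies both $z_0^m$ and $v+i\,xv$ by $e^{id\varphi}$.

Radial projection in the fibers $\Cpx\oplus T_x\sph^6$ identifies $Y$ equivariantly with $\sfGt\times_{\SU(3)}\sph^7$, where $\sph^7$ is the unit sphere of $\Cpx\oplus\Cpx^3$. By (\ref{eqn:circle}), the circle acts only on the factor $\sph^7$, through the unitary maps $\diag(e^{2i\varphi},e^{-id\varphi}\Id)$, which commute with $\SU(3)$. Give $\sfGt\times\sph^7$ the product of a bi-invariant metric and the round metric. By O'Neill's formula, the quotient metric has non-negative curvature. It is invariant under $\SO(2)\times\sfGt$.
\end{proof}

\begin{rem}
For even $d\geq4$, Theorem \ref{thm:Brieskorn}(3) shows that $I$ is not an isometry of this metric. The parity of $d$ matters in Corollary \ref{cor:list}(3) because the circle contains $I$ exactly when $d$ is odd.
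\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:list}]
The map $(z_0,Z)\mapsto Z/\abs{Z}$ identifies $M^{2n-1}_1$ with the round sphere, on which $\SO(2)\times\sfO(n)$ acts linearly. The manifold $M^{2n-1}_2$ is the Stiefel manifold $\sfO(n+1)/\sfO(n-1)$, and its normal homogeneous metric is $\sfO(n)$-invariant. Together with Theorem \ref{thm:Brieskorn}, this proves (1) and (2).

In (3), existence follows from the case $d=1$ above and Theorem \ref{thm:even}. For odd $d\geq3$, an $\SO(2)\times\sfGt$-invariant metric descends to $N^{13}_d$, so (2) gives non-existence.

Part (4) for even $d$ follows from Theorem \ref{thm:even}. For odd $d$, we may replace $M^{13}_d$ by $\sph^{13}_d$, using Theorem \ref{thm:HR}. This is the zero level of the $\sfGt$-invariant Morse function (\ref{eqn:Morse}) on $\sph^{14}_d$, whose only two critical points are fixed by $\sfGt$. The equivariant Morse lemma and an invariant gradient flow identify this level with the unit sphere of the tangent representation at a critical point. It therefore has a $\sfGt$-invariant round metric.
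\end{proof}

\end{document}
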